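\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\fm}{\mathfrak m}
\newcommand{\HH}{{\rm H}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}

\title{Affine like Surfaces and Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Serre's criterion tests affineness on every coherent sheaf. Suppose that we test only the sheaves of K\"ahler differential forms. Call a complex variety $Y$ \emph{acyclic} if $\HH^i(Y,\Omega^j_Y)=0$ whenever $i>0$ and $j\ge0$. Following Peternell \cite{P} and Mohan Kumar \cite{MK}, we ask:

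\medskip
\noindent{\it Question}: Which varieties are acyclic?
\medskip

Mohan Kumar answered this for smooth surfaces. Besides the affine ones he found exactly two kinds, both of the form $S=X-D$. We call them \emph{MK surfaces}.
\begin{itemize}
\item \emph{Elliptic type.} $X$ is the ruled surface of the non-split self-extension of the trivial line bundle on an elliptic curve, and $D$ is its canonical section.
\item \emph{Rational type.} $X$ is a smooth projective rational surface, $D\in|-K|$ has type $\tilde D_8$ or $\tilde E_8$, and $\cO(D)|_D$ is non-torsion.
\end{itemize}
Our first theorem removes smoothness and makes the vanishing hypothesis minimal.

\begin{thm}\label{A}
Let $Y$ be a non-complete surface, with arbitrary singularities, such that $\HH^1(Y,\cO)=\HH^1(Y,\Omega^1)=0$. Then $Y$ is affine or an MK surface. In particular, if $Y$ is singular it is affine.

Neither vanishing hypothesis can be omitted, even if $Y$ is smooth and all the other groups $\HH^i(Y,\Omega^j)$ with $i>0$ vanish.
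\end{thm}

This covers all acyclic surfaces. Indeed, on a complete surface the class of a smooth point in $\HH^2(\Omega^2)$ is non-zero, as one sees on a resolution.

The singular case is what one needs to pass to dimension three. For a line bundle $M$ on an MK surface put $\deg M=\bar M\cdot D$, where $\bar M$ is any extension of $M$ to $X$.

\begin{thm}\label{B}
Let $Y$ be a smooth threefold with $R=\HH^0(Y,\cO)\ne\C$. Assume that $\HH^i(Y,\cO)=\HH^i(Y,\Omega^1)=0$ for $i>0$. Then one of the following holds.
\begin{enumerate}
\item $Y$ is affine.
\item $Y$ maps onto a smooth affine curve. Either every scheme-theoretic fibre is an MK surface of rational type, or every fibre is a multiple $mS$, $m\ge1$, of an MK surface of elliptic type whose normal bundle has order exactly $m$.
\item There are closed points $\fm_1,\dots,\fm_n$ of $\Spec R$, $n\ge1$, outside which $Y\to\Spec R$ is an isomorphism. The scheme-theoretic fibre over $\fm_i$ is an MK surface $S_i$ whose normal bundle $N_i$ has negative degree.
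\end{enumerate}
In case 3 the ring $R$ has transcendence degree three and is not noetherian, and the formal neighbourhood of $S_i$ is isomorphic to that of the zero section of $N_i$.

Conversely, a smooth threefold as in 1 or 2 is acyclic, and one as in 3 is acyclic as soon as $\HH^i(Y,\cO)=0$ for $i>0$. Every MK surface, with every line bundle of negative degree on it, occurs as a pair $(S_i,N_i)$ in an acyclic threefold.
\end{thm}

According to \cite{Z4}, Mohan Kumar conjectured that a smooth acyclic threefold with three algebraically independent regular functions is affine. Case 3 disproves this. The next theorem repairs the conjecture in all dimensions.

\begin{thm}\label{C}
Let $Y$ be a smooth quasi-projective variety of dimension $d$, with $\HH^i(Y,\cO)=0$ for $i>0$ and $\HH^1(Y,\Omega^1)=0$. If $\HH^0(Y,\cO)$ is finitely generated, of dimension at least $d-1$, then $Y$ is affine.

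For each $d\ge3$ there is a non-affine, smooth, acyclic, quasi-projective variety of dimension $d$ with $d$ algebraically independent regular functions.
\end{thm}

The bound $d-1$ is sharp, as the product of an MK surface with $\A^{d-2}$ shows.

\medskip
\noindent{\it Remark}. The closest earlier work on threefolds is due to J.~Zhang. It is shown in \cite{Z1} that a smooth acyclic threefold with a non-constant function maps to an affine curve with acyclic fibres. Families with smooth fibres and a suitable completion are treated in \cite{Z2}, and transcendence degree two is excluded in \cite{Z3}. The conjecture above is stated as a theorem in \cite{Z3}, and in all dimensions in \cite[Theorems 1.1 and 1.5]{Z4}. Our examples show that these statements are incorrect. The argument in \cite{Z4} passes from the general fibre of a function to the special ones by semicontinuity. This does not control a single component of a reducible fibre, and our $S_i$ are such components. We use no result from these four papers.

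\medskip
\noindent{\it Credits}. The study of the boundary in Section 3 adapts Mohan Kumar's, and it ends by invoking his theorem. The formal linearisation in Section 4 is Grauert's method \cite{Gra}. Brion \cite{B} used line bundles on anti-affine groups, such as the surfaces of elliptic type, to produce non-noetherian rings of functions.

\section{Preliminary lemmas}

Varieties, in particular curves and surfaces, are integral, separated and of finite type over $\C$. We write $\cO(Y)$ for $\HH^0(Y,\cO)$. We often use the following theorem \cite{Kl}: on a separated $n$-dimensional scheme of finite type with no complete $n$-dimensional component, $\HH^n$ of every coherent sheaf vanishes. In particular a one-dimensional scheme without complete curves is affine.

\begin{lemma}\label{right}
Let $Z$ be a separated scheme of finite type and dimension at most two, without complete curves. Let $\cF\to\cG$ be a map of coherent sheaves whose cokernel has support of dimension at most one. If $\HH^1(\cF)=0$, then $\HH^1(\cG)=0$.
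\end{lemma}

\begin{proof}
The kernel has no $\HH^2$, so the image has no $\HH^1$. The cokernel has affine support.
\end{proof}

\begin{lemma}[cf.\ \cite{N}]\label{sep}
Let $Y$ be a variety with $\HH^i(Y,\cO)=0$ for $i>0$. If $\cO(Y)$ separates points, then $Y$ is affine.
\end{lemma}

\begin{proof}
Since $Y\times Y$ is noetherian, finitely many functions separate points. By Zariski's main theorem $Y$ is quasi-affine, so every coherent sheaf is a quotient of a free one. Descending induction on $i$ gives $\HH^i(\cF)=0$ for all coherent $\cF$ and all $i>0$.
\end{proof}

\begin{lemma}\label{conn}
Let $Y$ be a variety with $\HH^1(Y,\Omega^1)=0$.
\begin{enumerate}
\item[(a)] If $L$ is a line bundle on $Y$ and $g:U\to Y$ is a morphism from a smooth variety, then $c_1(g^*L)\in\HH^2(U,\C)$ is represented by a closed regular $2$-form.
\item[(b)] If $Y$ is smooth, or is a non-complete surface, it contains no complete curve.
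\end{enumerate}
\end{lemma}

\begin{proof}
The Atiyah class of $L$ vanishes, so $g^*L$ has an algebraic connection. Its curvature gives (a).

Let $\Gamma\subset Y$ be a complete curve, with normalisation $\nu:\tilde\Gamma\to\Gamma$. If $Y$ is smooth, some effective divisor meets $\Gamma$ without containing it. It has positive degree on $\tilde\Gamma$, contrary to (a). If $Y$ is a non-complete surface, $\HH^1$ is right exact on $Y$. The map $\Omega^1_Y\to\nu_*\Omega^1_{\tilde\Gamma}$ has cokernel of finite length, so $\HH^1(\Omega^1_{\tilde\Gamma})=0$, which is false.
\end{proof}

Let $S=X-D$ be an MK surface. By \cite{MK} it is acyclic and $\cO(S)=\C$. Its canonical bundle is trivial, and $K\cdot D=D^2=0$. Its topological Euler number $e(S)$ is $0$ for the elliptic type and $12-10=2$ for the rational type.

\begin{lemma}\label{mk}
Let $M$ be a line bundle on an MK surface $S$.
\begin{enumerate}
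\item[(a)] If $h^0(M)\ge2$, then $\deg M>0$. If $\deg M>0$, then $h^0(M)=\infty$ and $\HH^1(\Omega^j\otimes M)=0$ for all $j$.
\item[(b)] If $S$ has elliptic type and $M$ is non-trivial of degree zero, then $\HH^i(\Omega^j\otimes M)=0$ for all $i,j\ge0$.
\item[(c)] Let $S'\to S$ be finite \'etale of degree $m$, with $\cO(S')=\C$ and $\HH^1(S',\cO)=0$. Then $\Omega^1_{S'}$ has finite-dimensional cohomology, and $\chi(\Omega^1_{S'})=2-m\,e(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $h^0(M)\ge2$, then $M$ is non-trivial, so a non-zero section vanishes along a curve. This curve is not complete, so its closure meets $D$ and $\deg M>0$. Conversely, suppose $\deg M>0$. We have $\chi(\bar M+nD)=\chi(\bar M)+n\deg M$, and $h^2(\bar M+nD)=0$ for large $n$. Thus $h^0(M)=\infty$. Now apply Lemma \ref{right} to the map $\Omega^j\to\Omega^j\otimes M$ given by a non-zero section.

(b) The surface $S$ is a ${\bf G}_a$-torsor over an elliptic curve $E$. So $M$ comes from a non-trivial line bundle of degree zero on $E$, and the direct image of $\Omega^j_S$ is a union of iterated extensions of $\cO_E$.

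(c) The Hodge to de Rham spectral sequence converges to $\HH^*(S',\C)$ \cite{Gro}. Since $\Omega^2_{S'}$ is trivial, the columns for $\cO$ and $\Omega^2$ each consist of a single $\C$, in cohomological degree zero. Hence the remaining column is finite-dimensional, and $e(S')=2-\chi(\Omega^1_{S'})$.
\end{proof}

\section{Surface case}

In this section $Y$ satisfies the hypotheses of Theorem \ref{A} and is not affine. By Lemma \ref{conn} it has no complete curves.

\begin{lemma}\label{normal}
$Y$ is normal and $\cO(Y)=\C$.
\end{lemma}

\begin{proof}
Let $\nu:Y'\to Y$ be the normalisation. Then $Y'$ has no complete curves, and it is not affine by Chevalley's theorem. Lemma \ref{right} gives $\HH^1(Y',\cO)=0$.

Suppose that $f\in\cO(Y')$ is non-constant. Its fibres are affine, and every function on a fibre extends to $Y'$ because $\HH^1(Y',\cO)=0$. So $\cO(Y')$ separates points, contrary to Lemma \ref{sep}. Hence $\cO(Y')=\C$.

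Since $\HH^1(Y,\cO)=0$, the sheaf $\nu_*\cO/\cO$ has no sections. Its support is affine, so it is zero.
\end{proof}

Let $\pi:U\to Y$ be the minimal resolution. Then $\cO(U)=\C$, the space $\HH^1(U,\cO)=\HH^0(R^1\pi_*\cO)$ is finite-dimensional, and every complete curve in $U$ is contracted by $\pi$. Choose a smooth projective completion $X$ of $U$ such that $B=X-U$ is a divisor.

Fix a connected component $B_0$ of $B$, and put $B_1=B-B_0$. For an effective divisor $G$ supported on $B_0$, set
\[
Q(G)=\HH^0\bigl(\cO(*B_0)/\cO(G)\bigr),\qquad Q'=\HH^0\bigl(\cO(*B_1)/\cO\bigr),
\]
where $*$ allows poles of any order. As $\cO(U)=\C$, there is an exact sequence
\begin{equation}\label{seq}
0\to Q(G)\oplus Q'\to\HH^1(X,\cO(G))\to\HH^1(U,\cO).
\end{equation}
Also $h^0(G)=1$ and $h^2(G)\le p_g$. The Riemann--Roch theorem therefore gives
\begin{equation}\label{rr}
\dim Q(G)=\tfrac12(K\cdot G-G^2)+O(1),
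\end{equation}
with an error bounded independently of $G$.

\begin{lemma}\label{form}
The intersection form on $B_0$ is negative semi-definite. Its kernel is generated by an effective divisor $D$ with support $B_0$.
\end{lemma}

\begin{proof}
Applying (\ref{rr}) to multiples of $G$ shows that $G^2\le0$ for effective $G$. Any divisor is a difference of effective ones without common components, so the form is semi-definite.

Suppose that it is definite. Choose an effective $G$ with support $B_0$ which is negative on every component. For large $n$ the bundle $\cO(nG)|_G$ has no sections. Hence $Q(nG)=0$ for large $n$, contradicting (\ref{rr}).

So the form is degenerate. As $B_0$ is connected, the last assertion follows from \cite[V, \S3.5]{Bo}.
\end{proof}

The lemma applies to every connected component of $B$, so none of them is a single $(-1)$-curve. After contractions we may therefore assume that $B$ contains no $(-1)$-curve.

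The divisor $D$ is nef. We have $\HH^0(\cO_D)=\C$, and a line bundle on $D$ which has degree zero on each component and has a non-zero section is trivial. These are Lemmas 2.9 and 2.10 of \cite{MK}, whose proofs use only the conclusion of Lemma \ref{form}.

\begin{lemma}\label{per}
The function $m\mapsto\dim Q(mD)$, $m\ge0$, is periodic, and $K\cdot D=0$.
\end{lemma}

\begin{proof}
The space $Q(mD)$ is the increasing union of the spaces $\HH^0(\cO((m+l)D)|_{lD})$. The $l$-th graded piece is the image of the $l$-th space in $\HH^0(\cO((m+l)D)|_D)$. By the facts just recalled, it has dimension one if $\cO((m+l)D)|_{lD}$ is trivial, and is zero otherwise. If $\cO(D)|_D$ is non-torsion, then $Q(mD)=0$ for all $m\ge0$.

Suppose that $\cO(D)|_D$ has finite order $r$. Since $\HH^0(\cO_D)=\C$, the exponential identifies the kernel of $\Pic(lD)\to\Pic(D)$ with $\HH^1(\cO(-D)/\cO(-lD))$. So this kernel is torsion-free. Let $l_0$ be the supremum of the $l$ for which $\cO(rD)|_{lD}$ is trivial. Then
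\[
\dim Q(mD)=\#\{\,l: 1\le l\le l_0,\ r\mid m+l\,\}.
\]
By (\ref{seq}) this number is finite. So $l_0$ is finite, and the function has period $r$.

In either case $\dim Q(mD)$ is bounded, and (\ref{rr}) gives $K\cdot D=0$.
\end{proof}

\begin{lemma}\label{num}
$K$ is numerically a rational multiple of $D$. The singularities of $Y$ are rational double points, and $\HH^1(U,\cO)=0$.
\end{lemma}

\begin{proof}
Suppose that a curve $\Gamma$ has $K\cdot\Gamma<0$ and $D\cdot\Gamma=0$. It is not numerically proportional to $D$, so $\Gamma^2<0$ by the Hodge index theorem. Thus $\Gamma$ is a $(-1)$-curve, and is not contained in $B$.

The divisors which Lemma \ref{form} attaches to the other connected components of $B$ are numerically proportional to $D$, again by the index theorem. Hence $\Gamma$ misses all of $B$. It is then contracted by $\pi$, contradicting minimality.

So $K\cdot\Gamma<0$ implies $D\cdot\Gamma\ge1$. By the cone theorem \cite[Theorem 1.24]{KM}, the closed cone of curves is generated by its $K$-non-negative part together with curves satisfying $-3\le K\cdot\Gamma<0$. Therefore $K+3D$ is nef, and $K^2=(K+3D)^2\ge0$. The index theorem now gives the first assertion.

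It follows that $K$ has degree zero on every exceptional curve of $\pi$. So the singularities are rational double points, and $R^1\pi_*\cO=0$.
\end{proof}

\begin{lemma}\label{q}
Either $q(X)=1$ and $Y$ is smooth, or $q(X)=0$ and $K\sim-D$.
\end{lemma}

\begin{proof}
By (\ref{seq}) and Lemma \ref{num}, $h^1(mD)=\dim Q(mD)+\dim Q'$. By Lemma \ref{per}, $h^1(mD)=h^1(\cO_X)=q$ for arbitrarily large $m$. For such $m$ we have $1-q=\chi(mD)=\chi(\cO_X)$, so $p_g=0$. As $K^2=0$, Noether's formula gives $b_2(X)=10-8q$. Hence $q\le1$.

If $q=1$, then $b_2=2$, so every class orthogonal to $D$ has square zero. Thus $\pi$ has no exceptional curves.

Let $q=0$. Since $\chi(\cO_D)=0$, the dualising sheaf $\cO(K+D)|_D$ has a non-zero section. It has degree zero on each component, so it is trivial. As $\HH^1(X,K)=0$, we obtain $G\in|K+D|$ disjoint from $D$. This $G$ is numerically proportional to $D$. If $G\neq0$, then $aG\sim bD$ for some $a,b>0$, because $q=0$. This gives $h^0(bD)\ge2$, which is impossible. So $G=0$.
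\end{proof}

\begin{lemma}\label{smooth}
$Y$ is smooth.
\end{lemma}

\begin{proof}
We may assume that $q=0$ and $K\sim-D$, so that $h^0(U,\Omega^2)=1$. We first show that $\HH^0(U,\Omega^1)=0$.

A linear relation among the classes of the components of $B$ would give a non-constant unit on $U$. So there is none, and $\HH^1(U,\C)=0$. Since $\cO(U)=\C$, every closed regular $1$-form on $U$ vanishes. Thus if $U$ has a non-zero regular $1$-form, every regular $2$-form on $U$ is exact. By Lemma \ref{conn}(a), we then have $c_1(\pi^*L)=0$ in $\HH^2(U,\C)$ for every line bundle $L$ on $Y$.

Take a general hyperplane section of $X$ and push it forward to $Y$. Some multiple $H$ of the result is Cartier, since the singularities are rational. The closure of $\pi^*H$ in $X$ has positive intersection with $D$. Its class is therefore not a combination of components of $B$, so it is non-zero in $\HH^2(U,\C)$. This contradiction proves the claim.

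The image of $\Omega^1_Y\to\pi_*\Omega^1_U$ has no $\HH^1$, by Lemma \ref{right}. The cokernel has finite length, and its space of sections is a quotient of $\HH^0(U,\Omega^1)=0$. So the map is surjective.

A singular point of $Y$ is analytically $\C^2/G$, with $1\ne G\subset{\rm SL}_2$. The invariant form $x\,dy-y\,dx$ is the contraction of $dx\wedge dy$ with the Euler field. Both are regular on the minimal resolution, so this form is a germ of $\pi_*\Omega^1_U$. But it is not a sum of terms $f\,dg$ with $f,g$ invariant. Indeed, invariant functions have no linear terms, so every $df\wedge dg$ vanishes at the origin, whereas $2\,dx\wedge dy$ does not. Hence $Y$ has no singular point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
If $q=0$, then $\Omega^2_Y$ is trivial, so $\HH^1(Y,\Omega^2)=0$. If $q=1$, wedging with a non-zero $1$-form gives a generically surjective map $\Omega^1_Y\to\Omega^2_Y$, and Lemma \ref{right} gives the same vanishing. Thus $Y$ is a smooth, acyclic, non-affine surface. By \cite[Theorem 1.1]{MK} it is an MK surface.

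It remains to show that both hypotheses are needed. On the blow-up of $\A^2$ at a point, the only non-zero higher Hodge group is $\HH^1(\Omega^1)$. We now construct a smooth surface on which the only one is $\HH^1(\cO)$.

Apply the $\tilde E_8$ construction at the end of \cite{MK} to the pencil $y^2-x^3={\rm const}$. After eight blow-ups of $\PP^2$, the anticanonical model is the surface $\eta^2=\xi^3+ht^5$ in $\PP(1,1,2,3)$. It contains the plane $\A^2=\{t\neq0\}$, with $x=\xi/t^2$ and $y=\eta/t^3$. Along the smooth part of the curve $t=0$ we may normalise $\xi=\eta$. Then
\[
t=x/y,\qquad h=x(y^2-x^3)/y
\]
are local coordinates, and $xt^2$ is a unit.

The remaining base point is $t=h=0$. Blowing up the point $(t,h)=(0,1)$ instead gives an MK surface $S=\A^2\cup\Gamma$, with $\Gamma\cong\A^1$. The functions $t$ and $w=(h-1)/t$ are coordinates along $\Gamma=\{t=0\}$.

The line $\Delta=\{x=0\}\subset\A^2$ is closed in $S$, and $\Delta\sim2\Gamma$. Put $M=\cO(\Gamma)$ and $v=2x\partial_x+3y\partial_y$. We have $v(t)=-t$ and $v(h)=5h$, so
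\[
tv=-t^2\partial_t+(5+6tw)\partial_w .
\]
On $\A^2$, the field $v$ has coordinates $(2,3y)$ in the basis $x\partial_x,\partial_y$. Hence $v$ is a nowhere vanishing section of $T_S(-\log\Delta)\otimes M$. This bundle has trivial determinant, so its dual $\Omega^1_S(\log\Delta)\otimes M^{-1}$ is an extension of $\cO$ by $\cO$.

Let $g:Y\to S$ be the smooth double cover obtained by adjoining $\sqrt x$. It is branched along $\Delta$, and
\[
g_*\cO=\cO\oplus M^{-1},\quad
g_*\Omega^1=\Omega^1_S\oplus(\Omega^1_S(\log\Delta)\otimes M^{-1}),\quad
g_*\Omega^2=\cO\oplus M .
\]
Thus $\HH^1(Y,\Omega^1)=\HH^1(Y,\Omega^2)=0$, while $\HH^1(Y,\cO)=\HH^0(\Gamma,\cO_\Gamma)/\C\ne0$.
\end{proof}

\section{Threefold case}

Until we turn to the converse, $Y$ and $R$ satisfy the hypotheses of Theorem \ref{B}. By Lemma \ref{conn}, $Y$ has no complete curves.

\begin{lemma}\label{ideal}
Let $Z\subset Y$ be the subscheme defined by a non-zero ideal of $R$. Then $R\to\cO(Z)$ is surjective. For every closed subscheme $T\subset Z$ we have $\HH^1(\cO_T)=\HH^1(\Omega^1_Y|_T)=0$.
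\end{lemma}

\begin{proof}
Let $F$ be the divisor of a non-zero element of the ideal. The hypothesis shows that $R\to\cO(F)$ is surjective and that $\HH^1(\cO_F)=\HH^1(\Omega^1_Y|_F)=0$. Now apply Lemma \ref{right} on $F$ to the sheaves $\cO_T$ and $\Omega^1_Y|_T$, and to the ideal sheaf of $Z$ in $F$, which is a quotient of a free sheaf.
\end{proof}

For a point $y\in Y$, let $Z_y$ be the subscheme defined by the maximal ideal of $y$ in $R$. This ideal is non-zero, so $\cO(Z_y)=\C$ by Lemma \ref{ideal}.

\begin{lemma}\label{fibre}
$Z_y$ is either the reduced point $y$ or a multiple $mS$ of an MK surface.
\end{lemma}

\begin{proof}
Suppose that some associated subvariety $T$ of $Z_y$ is affine. The non-zero ideal sheaf of $Z_y$ annihilated by the ideal of $T$ then has a non-zero section. This section is a constant, so $Z_y=T$ is a reduced point.

Otherwise all the associated subvarieties are non-affine surfaces, and $Z_y$ is a connected divisor. By Lemma \ref{ideal} and Theorem \ref{A}, each component is an MK surface. Suppose that two components $S,S'$ meet. They do so in an affine scheme of dimension one. Since $\HH^1(\cO_{S\cup S'})=0$, the map $\C^2=\cO(S)\oplus\cO(S')\to\cO(S\cap S')$ is surjective, which is absurd.
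\end{proof}

\begin{lemma}\label{three}
If $R$ has transcendence degree at least two, we are in case 1 or case 3, and the additional assertions about case 3 hold.
\end{lemma}

\begin{proof}
The general fibre of a pair of algebraically independent functions has dimension one, so some $Z_y$ is a point. Finitely many functions defining it give a morphism $Y\to\A^k$ which is quasi-finite at $y$. Hence $R$ has transcendence degree three. This morphism contracts every MK surface in $Y$, so only finitely many of the $Z_y$ are surfaces. If none is, then $Y$ is affine by Lemma \ref{sep}.

Otherwise let them be $m_iS_i$, with maximal ideals $\fm_i$, $1\le i\le n$. For $0\ne f\in\fm_1\cdots\fm_n$, Lemma \ref{sep} applies to the open set $\{f\ne0\}$, which is therefore $\Spec R_f$. So $Y\to\Spec R$ is an isomorphism outside the points $\fm_i$.

Now fix $i$ and drop the index. The field $\C(Y)$ is algebraic over the fraction field of $R$. So $\C(S)$ is algebraic over the residue field of the restriction of ${\rm ord}_S$ to that field. Hence there are $f,g\in R$ of the same order $k$ along $S$, with $(f/g)|_S$ non-constant. Then $h^0(N^{-k})\ge2$, and $\deg N<0$ by Lemma \ref{mk}(a).

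If $m>1$, a non-zero section of $N^{1-m}\subset\cO_{mS}$ contradicts $\cO(mS)=\C$. So $m=1$. By Lemma \ref{ideal}, $R/\fm^2$ maps onto $\cO(2S)$, which contains the infinite-dimensional space $\HH^0(N^{-1})$. Thus $\fm$ is not finitely generated.

Finally let $I$ be the ideal sheaf of $S$. The successive obstructions to a retraction of the formal neighbourhood onto $S$ lie in $\HH^1(T_S\otimes N^{-k})$, $k\ge1$. Given a retraction, the obstructions to splitting $\hat I\to I/I^2$ linearly over $\cO_S$ lie in $\HH^1(N^{-k})$, $k\ge1$. As $T_S\cong\Omega^1_S$, all these groups vanish by Lemma \ref{mk}(a). The splitting identifies the completed structure sheaf with $\prod_{k\ge0}N^{-k}$.
\end{proof}

The next lemma is independent of the vanishing hypotheses.

\begin{lemma}\label{rank}
Let $Y\to C$ be a morphism from a smooth variety onto a smooth affine curve, with irreducible fibres. Let $\cG$ be a vector bundle on $Y$, let $V=\HH^0(Y,\cG)$, and let $\fm$ be a maximal ideal of $\cO(C)$. If $\dim V/\fm V$ is finite, it equals the rank of $V$ over $\cO(C)$.
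\end{lemma}

\begin{proof}
Let $A$ be the completion of $\cO(C)$ at $\fm$. The generic fibre is geometrically integral, so $Y_A=Y\times_C\Spec A$ is integral. Thus $V\otimes A=\HH^0(Y_A,\cG)$ embeds in the stalk of $\cG$ at a point of the closed fibre. It is therefore torsion-free and $\fm$-adically separated. Since $A$ is complete and $V/\fm V$ is finite-dimensional, $V\otimes A$ is finitely generated, hence free.
\end{proof}

For a divisor $F=mS$ in a smooth threefold, with $S$ smooth and with normal bundle $N$, the sheaf $\Omega^j_Y|_F$ has a filtration with quotients
\begin{equation}\label{filt}
\Omega^j_S\otimes N^{-i}\quad(0\le i<m),\qquad
\Omega^{j-1}_S\otimes N^{-i}\quad(1\le i\le m).
\end{equation}

\begin{lemma}\label{one}
If $R$ has transcendence degree one, we are in case 2.
\end{lemma}

\begin{proof}
Take a non-constant $f\in R$. The integral closure $R_0$ of $\C[f]$ in the fraction field of $R$ lies in $R$. The image $C$ of $Y\to\Spec R_0$ is a smooth affine curve. Elements of $R$ have no poles on $C$, so $R=\cO(C)$. By Lemma \ref{fibre}, each fibre is a divisor $F=mS$ with $S$ an MK surface.

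The normal bundle $N$ of $S$ has some order $r$ dividing $m$. A non-trivial torsion line bundle on $S$ has no sections, so $\cO(iS)=\C$ for $1\le i\le r$. By Lemma \ref{ideal}, $\HH^1(\cO_{iS})=0$ for all $i$. The sequences
\[
0\to N^{-i}\to\cO_{(i+1)S}\to\cO_{iS}\to0
\]
now give $\HH^1(N^{-i})=0$ for $1\le i\le r$, and hence for all $i$. Therefore $1=h^0(\cO_{mS})=m/r$, so $r=m$.

The cyclic \'etale cover $S'\to S$ defined by $N$ thus satisfies the hypotheses of Lemma \ref{mk}(c). From (\ref{filt}) and Lemma \ref{ideal} we get
\[
h^0(\Omega^1_Y|_F)=\chi(\Omega^1_Y|_F)=\chi(\cO_{S'})+\chi(\Omega^1_{S'})=3-m\,e(S).
\]
For the elliptic type this number is $3$. For the rational type it is $3-2m$, so $m=1$ and the number is $1$.

Put $V=\HH^0(Y,\Omega^1)$, and let $\fm$ be the ideal of the point below $F$. Since $\HH^1(Y,\Omega^1)=0$, we have $\HH^0(\Omega^1_Y|_F)=V/\fm V$. By Lemma \ref{rank} its dimension does not depend on the fibre. So all fibres have the same type.
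\end{proof}

This proves the first part of Theorem \ref{B}. We turn to the converse.

\begin{lemma}
A smooth threefold as in case 2 is acyclic.
\end{lemma}

\begin{proof}
Let $\cG=\Omega^j_Y$, and let $F=mS$ be the fibre over a point $\fm$ of the curve $C$. By (\ref{filt}) and Lemma \ref{mk}(b), $\cG|_F$ has no higher cohomology, and
\[
h^0(\cG|_F)=h^0(\Omega^j_S)+h^0(\Omega^{j-1}_S).
\]
By Lemma \ref{mk}(c) this number depends only on the type of $S$, so it is a constant $c$.

Descend the situation to a countable algebraically closed subfield. The generic fibre and a very general closed fibre are then base changes of the same scheme, so their cohomology groups have the same dimensions. Hence $V=\HH^0(Y,\cG)$ has rank $c$, and $\HH^i(Y,\cG)$ is a torsion $\cO(C)$-module for $i>0$.

By Lemma \ref{rank}, the inclusion $V/\fm V\subset\HH^0(\cG|_F)$ is an equality. The long exact sequence then shows that $\HH^i(Y,\cG)$ has no $\fm$-torsion for $i>0$. This holds for every $\fm$, so the group is zero.
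\end{proof}

\begin{lemma}
A smooth threefold as in case 3, with $\HH^i(Y,\cO)=0$ for $i>0$, is acyclic.
\end{lemma}

\begin{proof}
Put $S=\bigcup S_i$. The complement of $S$ is covered by affine open sets $\{f\ne0\}$, $f\in R$. So each coherent sheaf $\cG$ receives a map $\cO^k\to\cG$ whose cokernel is supported on $S$. Since $\HH^3$ vanishes on $Y$ and $\HH^2$ vanishes on $S$, we get $\HH^2(\cG)=0$. Thus $\HH^1$ is right exact on $Y$.

For $\cG=\Omega^j_Y$, the cokernel is a quotient of $\Omega^j_Y|_{lS}$ for some $l$. The latter has no $\HH^1$, by (\ref{filt}) and Lemma \ref{mk}(a). So $\HH^1(Y,\Omega^j)=0$.
\end{proof}

To finish the proof of Theorem \ref{B} we construct the examples. Let $S$ be any MK surface, let $N$ be a line bundle of negative degree on it, and let $p:Y\to S$ be the total space of $N$. The morphism $p$ is affine, and there is an exact sequence
\begin{equation}\label{tot}
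0\to\bigoplus_{k\ge0}\Omega^j_S\otimes N^{-k}\to p_*\Omega^j_Y\to\bigoplus_{k\ge1}\Omega^{j-1}_S\otimes N^{-k}\to0 .
\end{equation}
By Lemma \ref{mk}(a), $Y$ is acyclic. It is not affine, because it contains $S$ as its zero section. Two linearly independent sections of $N^{-1}$ give algebraically independent functions on $Y$. So Lemma \ref{three} places $Y$ in case 3, and the zero section is one of the $S_i$.

\section{Finitely generated case}

The products of the last examples with $\A^{d-3}$ prove the second assertion of Theorem \ref{C}. For the first, let $Y$ be as in that theorem. Put $Z=\Spec\cO(Y)$, a normal affine variety, and let $\phi:Y\to Z$ be the natural morphism. By hypothesis ${\bf R}\phi_*\cO_Y=\cO_Z$.

\begin{lemma}
$\phi$ is surjective and birational.
\end{lemma}

\begin{proof}
For a closed point $z$, the projection formula gives ${\bf R}\phi_*{\bf L}\phi^*\C_z=\C_z\neq0$. So the fibre over $z$ is non-empty.

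The generic fibre has dimension at most one, and its ring of functions is $\C(Z)$. If it were a curve, it would therefore be complete. The general closed fibre would be complete too, contrary to Lemma \ref{conn}. So the generic fibre is $\Spec\C(Z)$.
\end{proof}

Extend $\phi$ to a projective morphism $\psi:\bar Y\to Z$, where $\bar Y$ is smooth and $E=\bar Y-Y=\bigcup E_i$ is a divisor, possibly empty. As $Z$ is normal, $\psi$ is an isomorphism over an open set $Z^0$ whose complement has codimension at least two. As $\phi$ is surjective, $\psi^{-1}(Z^0)\subset Y$. In particular every $E_i$ is $\psi$-exceptional.

\begin{lemma}\label{ext}
Every regular $2$-form on $Y$ extends to $\bar Y$.
\end{lemma}

\begin{proof}
The composite $\cO_Z\to{\bf R}\psi_*\cO_{\bar Y}\to{\bf R}\phi_*\cO_Y=\cO_Z$ is the identity. By Kov\'acs's criterion \cite{Ko}, a variety has rational singularities if, for a resolution, the first of these maps has a left inverse. So $Z$ has rational singularities.

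Kebekus and Schnell \cite[Corollary 1.8]{KS} prove that on a space with rational singularities, every holomorphic form on the smooth locus extends to any resolution. A form on $Y$ gives one on $Z^0$, hence on the smooth locus of $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $L$ be an ample line bundle on $\bar Y$. By Lemmas \ref{conn} and \ref{ext}, there is a closed regular $2$-form $\sigma$ on $\bar Y$ such that $c_1(L)-[\sigma]$ vanishes on $Y$. So this class equals $\sum a_i[E_i]$ with $a_i\in\C$. The form $\sigma$ pulls back to zero on any curve. Hence
\[
L\cdot\Gamma=\sum a_i\,E_i\cdot\Gamma
\]
for all complete curves $\Gamma\subset\bar Y$. Applying a $\Q$-linear projection $\C\to\Q$, we may take the $a_i$ to be rational.

The divisor $G=\sum a_iE_i$ is $\psi$-nef and $\psi$-exceptional. By the negativity lemma \cite[Lemma 3.39]{KM}, $-G$ is effective, and each fibre of $\psi$ is either contained in its support or disjoint from it. A fibre of positive dimension contains a curve with $G\cdot\Gamma>0$. Such a fibre would therefore lie in $E$, contradicting the surjectivity of $\phi$.

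So $\psi$ is finite and birational, hence an isomorphism. Since $\phi$ is surjective, $Y=Z$ is affine.
\end{proof}

\noindent{\it Remark}. We have not answered the Question completely in dimension three. In case 3 of Theorem \ref{B} we determine the formal neighbourhoods of the $S_i$, but not the isomorphism class of $Y$. We also do not classify the acyclic threefolds with only constant functions. These exist: by (\ref{tot}) and Lemma \ref{mk}(b), the total space of a non-torsion line bundle of degree zero on a surface of elliptic type is one. Does every such threefold fibre over a surface of elliptic type?

\end{document}
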